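\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\gr}{GR}
\DeclareMathOperator{\rec}{R}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Generalized Recurrence and Invariant Metrics for Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Palais asks whether every proper action of a locally compact group on a metrizable space preserves a metric. The H\'ajek--Abels conjecture asserts, more generally, that proper actions on paracompact spaces have paracompact orbit spaces. We show that both fail for every noncompact group, even when the phase space is a Hilbert space. In particular, there is a smooth dispersive flow on a metrizable Hilbert manifold that is not parallelizable. We also restate both problems in terms of Wiseman's metric-free strong chains. For locally compact phase spaces, we show that the conjecture holds exactly when the group is $\sigma$-compact.
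\end{abstract}

\maketitle

\section{Introduction}

Proper actions of locally compact groups, in the sense of Palais (\cite{P}), share much of the structure of compact group actions. A compact group acting on a metrizable space always preserves a metric. Palais proved the same for proper actions of Lie groups on separable spaces, Koszul (\cite{Ko}) for locally compact spaces with paracompact orbit space, and Antonyan and de~Neymet (\cite{AN}) for locally separable spaces when the group is separable or almost connected. (See also \cite{AMN}.) It is also shown in \cite{AN} that an invariant metric exists if and only if the orbit space is paracompact. Thus the problem of whether one always exists is the metrizable case of the following conjecture, due to H\'ajek (\cite{Ha}) for flows and to Abels (\cite{Ab}) for connected groups: \emph{the orbit space of a proper action on a paracompact space is paracompact.} (See \cite{An} for the general statement of both problems.) We know of no earlier counterexample for any group. In this paper we show that every noncompact locally compact group acts properly on a Hilbert space with no invariant metric and with a non-paracompact orbit space (Theorem~\ref{thm:main}). We also show that, for locally compact phase spaces, the conjecture holds for a group if and only if the group is $\sigma$-compact (Corollary~\ref{cor:lc}).

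Palais's problem involves all metrics at once. So does Auslander's generalized recurrent set (\cite{Au}), which Fathi and Pageault (\cite{FP}) describe as an intersection over all metrics. Wiseman (\cite{W}) removes the metrics from that description by using chains whose jumps lie in a given sequence $\Sigma$ of neighborhoods of the diagonal, with each neighborhood used at most once. He also shows that, on a compact space, a single metric realizes the intersection. We define such chains for group actions, obtaining a recurrent set $\rec(\Sigma)$ for each $\Sigma$. An action is proper exactly when the intersection of all these sets is empty, and it satisfies the conclusion of the conjecture exactly when one of them is empty. So in our counterexamples every sequence $\Sigma$ leaves some point recurrent.

Section~\ref{sect:defns} contains the definitions, and Section~\ref{sect:rec} the two characterizations just mentioned. We construct the counterexamples in Section~\ref{sect:counter} and treat locally compact spaces in Section~\ref{sect:lc}. In Section~\ref{sect:flows} we deduce that the theorems on parallelizability and global slices fail without a hypothesis on the orbit space, and that a dispersive flow need not even have a strict Lyapunov function.

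\section{Definitions and examples}\label{sect:defns}

Unless we say otherwise, $G$ is a locally compact Hausdorff group with identity $1$, acting continuously on a completely regular Hausdorff space $X$. A subset of $G$ is \emph{bounded} if its closure is compact. Metrics are compatible with the topology, pseudometrics are only required to be continuous, and paracompact spaces are Hausdorff. Actions on Hilbert spaces are by homeomorphisms and need not be linear. We use no set-theoretic assumptions beyond ZFC.

\begin{defn}[\cite{P}]
For $U,V\subset X$, let $\langle U,V\rangle=\{g\in G: gU\cap V\ne\emptyset\}$. The set $U$ is \emph{small} if every point of $X$ has a neighborhood $V$ for which $\langle U,V\rangle$ is bounded. The action is \emph{proper} if every point has a small neighborhood.
\end{defn}

\begin{remark}\label{rem:small}
Subsets, closures, and finite unions of small sets are small. If $F$ is closed and small, then $GF$ is closed: a point in the closure of $GF$ is in the closure of $CF$ for some compact $C\subset G$, and $CF$ is closed. In particular, the orbits of a proper action are closed.
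\end{remark}

\begin{ex}\label{ex:bundle}
Suppose that every point $x$ has a closed invariant neighborhood $Z$ contained in an invariant open set of the form $W\times G$, where $G$ acts by left translation on the second factor. Then the action is free and proper. Indeed, let $N$ be a bounded neighborhood of the $G$-coordinate of $x$, and let $U=Z\cap(W\times N)$. Then $\langle U,X\setminus Z\rangle$ is empty and $\langle U,W\times N'\rangle\subset N'N^{-1}$ for every $N'\subset G$, so $U$ is small.
\end{ex}

The next definition is adapted from \cite[\S4]{W}. (See \cite{AW} for maps of uniform spaces.) Unlike the chains there, ours may move in any direction in the group.

\begin{defn}
Let $\Sigma=\{\cN_i\}_{i=1}^\infty$ be a sequence of neighborhoods of the diagonal in $X\times X$. A \emph{$\Sigma$-chain} consists of points $x_0,\dots,x_n\in X$ and elements $g_1,\dots,g_n\in G$ such that
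\[
(g_ix_{i-1},x_i)\in\cN_{\sigma(i)}\qquad(i=1,\dots,n)
\]
for some injection $\sigma:\{1,\dots,n\}\to\N$. Its \emph{displacement} is $g_n\cdots g_1$. It is a \emph{loop at $x$} if $x_0=x_n=x$, and it lies \emph{beyond $k$} if $\sigma$ can be chosen with all values greater than $k$.

A point $x$ is \emph{$\Sigma$-recurrent} if, for every $k$, the displacements of the loops at $x$ beyond $k$ form an unbounded set. We write $\rec(\Sigma)$ for the set of $\Sigma$-recurrent points, and $\gr(X)=\bigcap_\Sigma\rec(\Sigma)$.
\end{defn}

\begin{remark}\label{rem:push}
Shrinking the neighborhoods $\cN_i$ can only shrink $\rec(\Sigma)$, so we may usually assume that they are symmetric and decreasing. If $H$ is a closed subgroup of $G$ and $q:P\to X$ is a continuous $H$-equivariant map, then $q$ takes the points that are recurrent for $\{(q\times q)^{-1}\cN_i\}$ into $\rec(\Sigma)$.
\end{remark}

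\begin{ex}\label{ex:saddle}
Let $\Z$ act on $\R^2\setminus\{0\}$ by iterating $(x,y)\mapsto(2x,y/2)$. Starting at $(1,0)$, jump to $(1,2^{-n})$, move by $-n$ to $(2^{-n},1)$, and jump to $(0,1)$. Then jump to $(2^{-m},1)$, move by $m$, and jump back to $(1,0)$. Given $\Sigma$ and $k$, this is a loop beyond $k$ for all large $m$ and $n$, and its displacement is $m-n$. So $(1,0)\in\gr(X)$.
\end{ex}

\section{The recurrent sets $\rec(\Sigma)$}\label{sect:rec}

We first compare sequences of neighborhoods with invariant pseudometrics. For an invariant pseudometric $d$, let $\rec(d)$ be the set of points $x$ such that $\{g:d(gx,x)<\ep\}$ is unbounded for every $\ep>0$.

\begin{prop}\label{prop:compare}
For every invariant pseudometric $d$ there is a sequence $\Sigma$ with $\rec(\Sigma)\subset\rec(d)$. For every sequence $\Sigma$ there is an invariant pseudometric $d$ with $\rec(d)\subset\rec(\Sigma)$.
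\end{prop}

\begin{proof}
Given $d$, let $\cN_i=\{d<2^{-i}\}$. By invariance and the triangle inequality, a loop at $x$ beyond $k$ with displacement $g$ gives $d(gx,x)<2^{-k}$. This proves the first statement.

For the second, we combine two devices from \cite{W}: the splitting of $\Sigma$ into interleaved subsequences (\cite[\S5]{W}), and the following metrization lemma (used in \cite[\S3]{W}).

\begin{lemma}[{\cite[Lemma~6.12]{Ke}}]
Let $\cW_0=X\times X,\cW_1,\cW_2,\dots$ be symmetric sets containing the diagonal, with $\cW_{j+1}\circ\cW_{j+1}\circ\cW_{j+1}\subset\cW_j$ for all $j$. Then there is a pseudometric $d_0$ on the set $X$ such that $\cW_j\subset\{d_0<2^{-j}\}\subset\cW_{j-1}$ for all $j\ge1$.
\end{lemma}

Assume that the $\cN_i$ are symmetric and decreasing, and write $G\cN_i=\{(gx,gy):g\in G,\ (x,y)\in\cN_i\}$. For $j\ge1$, let $\cW_j$ be the union of all compositions
\[
G\cN_{i_1}\circ\dots\circ G\cN_{i_n},
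\]
where $n\ge1$ and $i_1,\dots,i_n$ are distinct multiples of $3^j$. This is a symmetric invariant neighborhood of the diagonal. Consider three compositions of the kind defining $\cW_{j+1}$, labeled $l=0,1,2$. In the $l$th one, replace each index $3^{j+1}i$ by $3^j(3i-l)$. This enlarges the neighborhoods and makes all the indices distinct multiples of $3^j$. So the lemma applies. Set
\[
d(x,y)=\sup_{g\in G}\min\{1,d_0(gx,gy)\}.
\]
Then $d$ is invariant. It is continuous because $d\le2^{-j}$ on $\cW_j$, and we have $\{d<2^{-j-1}\}\subset\cW_j$.

Suppose that $d(gx,x)<2^{-j-1}$, so that $(x,g^{-1}x)\in\cW_j$. Then there are points $y_0=x,y_1,\dots,y_n=g^{-1}x$ and elements $h_1,\dots,h_n$ such that the pairs $(h_iy_{i-1},h_iy_i)$ lie in neighborhoods from $\Sigma$ whose indices are distinct multiples of $3^j$. Put $h_0=1$, $x_i=h_iy_i$, and $g_i=h_ih_{i-1}^{-1}$. Add a last step $g_{n+1}=gh_n^{-1}$, $x_{n+1}=g_{n+1}x_n=x$, assigning to it any large unused index. The result is a loop at $x$ beyond $3^j-1$ with displacement $g$. Since $j$ is arbitrary, $\rec(d)\subset\rec(\Sigma)$.
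\end{proof}

The pseudometric in the next proof is the usual one for proper actions (compare \cite{AN}).

\begin{lemma}\label{lem:balls}
\leavevmode
\begin{enumerate}
\item If $\phi:X\to[0,1]$ is continuous and $U=\{\phi>0\}$ is small, then there is a sequence $\Sigma$ with $\rec(\Sigma)\cap GU=\emptyset$.
\item If $d$ is an invariant pseudometric and $x\notin\rec(d)$, then some open $d$-ball around $x$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d(y,z)=\sup_g|\phi(gy)-\phi(gz)|$. Each $y$ has a neighborhood $V$ with $\langle V,U\rangle$ contained in a compact set $C$. For $z\in V$ only the elements of $C$ contribute to the supremum, so $d(y,z)\to0$ as $z\to y$. Thus $d$ is a continuous invariant pseudometric. If $\phi(hx)=\ep>0$ and $d(gx,x)<\ep$, then $hgx\in U$, so $g$ lies in the bounded set $h^{-1}\langle\{x\},U\rangle$. Hence $\rec(d)\cap GU=\emptyset$, and Proposition~\ref{prop:compare} gives $\Sigma$.

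(2) Choose $\ep>0$ so that $C=\{g:d(gx,x)<4\ep\}$ is bounded. Let $U$ and $V$ be the open $\ep$-balls around $x$ and around an arbitrary point. If $g$ and $g_0$ are in $\langle U,V\rangle$, then $d(gx,g_0x)<4\ep$, so $g\in g_0C$. Thus $U$ is small.
\end{proof}

\begin{thm}\label{thm:proper}
The action is proper if and only if $\gr(X)=\emptyset$.
\end{thm}

\begin{proof}
If the action is proper, then by complete regularity every point lies in a small set of the form $\{\phi>0\}$, and Lemma~\ref{lem:balls}(1) applies. Conversely, if $x\notin\rec(\Sigma)$ for some $\Sigma$, then $x$ has a small neighborhood by Proposition~\ref{prop:compare} and Lemma~\ref{lem:balls}(2).
\end{proof}

We now ask when a single sequence suffices. The links among conditions (2), (3), and (4) below are essentially known (\cite{Ko,Ab,AN}); we include the short proofs.

\begin{thm}\label{thm:criterion}
For a proper action on a paracompact space $X$, the following are equivalent.
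\begin{enumerate}
\item $\rec(\Sigma)=\emptyset$ for some sequence $\Sigma$.
\item There is a continuous $\phi:X\to[0,1]$ such that $\{\phi>0\}$ is small and meets every orbit.
\item $X/G$ is paracompact.
\end{enumerate}
If $X$ is metrizable, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $X$ has an invariant metric.
\end{enumerate}
The paracompactness of $X$ is needed only for the implication $(2)\Rightarrow(3)$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:balls}(1) shows that (2) implies (1).

We show next that each of (1) and (3) implies (2). Suppose we have continuous functions $\phi_\alpha:X\to[0,1]$ with small sets $U_\alpha=\{\phi_\alpha>0\}$, and a locally finite partition of unity by invariant functions $\psi_\alpha$ with $\{\psi_\alpha>0\}\subset GU_\alpha$. Let $\phi=\sum\psi_\alpha\phi_\alpha$ and $U=\{\phi>0\}$. Then $U$ meets every orbit. If all but finitely many $\psi_\alpha$ vanish on $V$, then by invariance $\langle U,V\rangle$ is contained in the union of the corresponding finitely many sets $\langle U_\alpha,V\rangle$. So $U$ is small, and (2) holds.

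Under (3), such functions exist by the complete regularity of $X$ and the paracompactness of $X/G$. Under (1), take an invariant pseudometric $d$ with $\rec(d)=\emptyset$, and cover $X$ by small open $d$-balls $U_\alpha$. The sets $GU_\alpha$ are open balls for the pseudometric
\[
\bar d(x,y)=\inf_g d(gx,y).
\]
By Stone's theorem there is a subordinate locally finite partition of unity for the pseudometric space $(X,\bar d)$. Its members are continuous on $X$ and invariant.

Now assume (2), let $U=\{\phi>0\}$, and let $F$ be the closure of $U$. By Remark~\ref{rem:small}, the orbit map $F\to X/G$ is a closed continuous surjection. Since $F$ is paracompact, so is $X/G$, by Michael's theorem on closed images (see \cite[\S5.1]{En}). This is (3).

Suppose in addition that $X$ has a metric $\rho\le1$. Let $r(y)$ be the distance from $y$ to $X\setminus U$, with $r\equiv1$ if $U=X$. Since $r$ is $1$-Lipschitz, $\rho'(y,z)=\min\{\rho(y,z),r(y)+r(z)\}$ is a pseudometric. Let $d^*(y,z)=\sup_g\rho'(gy,gz)$. This is invariant, and it is continuous for the same reason as in Lemma~\ref{lem:balls}(1). If $d^*(y,z_n)\to0$, choose $g$ with $r(gy)>0$; then $\rho(gy,gz_n)\to0$, so $z_n\to y$. Thus (4) holds.

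Finally, if $d$ is an invariant metric, then $\bar d$ induces the quotient topology on $X/G$. It is a metric there because orbits are closed. So (4) implies (3).
\end{proof}

Countably many sequences can be merged into one. This accounts for the positive results quoted from \cite{P,AN}.

\begin{prop}\label{prop:positive}
A proper action satisfies the conditions of Theorem~\ref{thm:criterion} if $X$ is Lindel\"of, or if $G$ is $\sigma$-compact and $X$ is a topological sum of Lindel\"of spaces.
\end{prop}

\begin{proof}
In both cases $X$ is paracompact. If $X$ is Lindel\"of, Lemma~\ref{lem:balls}(1) gives sequences $\Sigma_j=\{\cN_{j,i}\}_{i=1}^\infty$, $j\in\N$, with $\bigcap_j\rec(\Sigma_j)=\emptyset$. Let $\cN_i=\bigcap_{j\le i}\cN_{j,i}$. A chain for $\Sigma=\{\cN_i\}$ beyond $k\ge j$ is a $\Sigma_j$-chain beyond $k$, so $\rec(\Sigma)=\emptyset$.

In the second case, the saturation of each summand is Lindel\"of, so it meets only countably many summands. Grouping the summands, we write $X$ as a topological sum of invariant Lindel\"of spaces. Then $X/G$ is a sum of paracompact spaces.
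\end{proof}

\section{Proper actions with no invariant metric}\label{sect:counter}

In Example~\ref{ex:saddle}, two orbits are joined by infinitely many connecting orbits, and this destroys properness. We will instead take uncountably many orbits and join each pair by only two connections. Any one orbit can then be cut off from the others, but no sequence $\Sigma$ cuts them all off. The pattern of connections is that of Heath's V-space (\cite{He}). The additional point is that long transit times make the phase space metrizable, although the orbit space is not.

\begin{thm}\label{thm:manifold}
Let $G$ be second countable and noncompact. Then $G$ acts freely and properly on a completely metrizable space $P$ of weight $\aleph_1$ in such a way that $\rec(\Sigma)\ne\emptyset$ for every $\Sigma$. If $G$ is a Lie group, then $P$ is a smooth Hilbert manifold and the action is smooth.
\end{thm}

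We begin with the construction. Choose compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $G$, and a set $A\subset[0,1]$ of cardinality $\aleph_1$. Let $E$ be the set of ordered pairs of distinct points of $A$. For $e=(a,b)\in E$, we call $a$ and $b$ the \emph{ends} of $e$, and write
\[
\bar e=(b,a),\qquad r_e=|a-b|,\qquad k(e)=\lfloor 1/r_e\rfloor .
\]
Choose elements $t_e\in G$ such that, for every $e$,
\begin{equation}\label{eq:times}
t_e\notin C_{k(e)}^{-1}C_{k(e)}\qquad\text{and}\qquad t_{\bar e}t_e\notin C_{k(e)}.
\end{equation}
This is possible because $G$ is not compact: for each pair $\{e,\bar e\}$, choose first $t_e$ and then $t_{\bar e}$, each outside a compact set.

Let $L$ be a real Hilbert space with orthonormal basis $\{v_e\}_{e\in E}$. Writing $w\in L$ as $sv_e+w^\perp$ with $w^\perp\perp v_e$, define
\[
u_e(w)=s-\sqrt{r_e^2+4\|w^\perp\|^2},\qquad O_e=\{u_e>0\}.
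\]
Every $w\in O_e$ satisfies
\begin{equation}\label{eq:norm}
\|w\|>r_e\qquad\text{and}\qquad\|w\|>u_e(w),
\end{equation}
and makes an angle less than $\pi/6$ with $v_e$. So vectors in different sets $O_e$ make an angle greater than $\pi/6$. Hence these sets are pairwise disjoint, and every nonzero vector has a neighborhood that meets at most one of them.

The pair $(u_e,w^\perp)$ is a smooth coordinate system on $L$. Let $\tau_e:O_e\to O_e$ be the smooth involution that fixes $w^\perp$ and replaces $u_e$ by $r_e^2/u_e$. It fixes the point $z_e=2r_ev_e$.

Define $P$ to be the quotient of $A\times L\times G$, with $A$ discrete, by the identifications
\begin{equation}\label{eq:glue}
(a,w,g)\sim(b,\tau_e(w),gt_e^{-1})\qquad\text{for } e=(a,b)\in E,\ w\in O_e,\ g\in G.
\end{equation}
Let $\chi_a(w,g)$ be the class of $(a,w,g)$. Since the $O_e$ are disjoint, each class has at most two members, and these have different first coordinates. Since the identifications are homeomorphisms between open sets, each $\chi_a:L\times G\to P$ is an open embedding. The formula $h\chi_a(w,g)=\chi_a(w,hg)$ defines a continuous action of $G$ on $P$.

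\begin{lemma}\label{lem:closed}
Let $a\in A$, and let $F\subset L\times G$ be closed. Suppose there is an $M>0$ such that $u_e(w)\le M$ whenever $(w,g)\in F$ and $a$ is an end of $e$. Then $\chi_a(F)$ is closed in $P$.
\end{lemma}

\begin{proof}
We must show that $\chi_b^{-1}(\chi_a(F))$ is closed for each $b\ne a$. It is the union of two sets, one for each $e$ with ends $a$ and $b$. The set for $e$ is relatively closed in $O_e\times G$. It is contained in $\{u_e\ge r_e^2/M\}\times G$, which lies in $O_e\times G$ and is closed in $L\times G$. So it is closed.
\end{proof}

\begin{lemma}\label{lem:metrizable}
The space $P$ is completely metrizable.
\end{lemma}

\begin{proof}
Let $e=(a,b)$. By \eqref{eq:times}, the compact sets $C_{k(e)}$ and $C_{k(e)}t_e$ are disjoint. Choose a continuous $\lambda_{e,a}:G\to[r_e^2,1]$ that equals $1$ on the first and $r_e^2$ on the second, and set
\[
\lambda_{e,b}(g)=r_e^2/\lambda_{e,a}(gt_e).
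\]
Both functions take values in $[r_e^2,1]$ and equal $1$ on $C_{k(e)}$. If $(a,w,g)$ and $(b,w',g')$ are identified through $e$, then
\begin{equation}\label{eq:recip}
\frac{u_e(w)}{\lambda_{e,a}(g)}\cdot\frac{u_e(w')}{\lambda_{e,b}(g')}=1 .
\end{equation}
This relation is symmetric in the two ends of $e$. For $a\in A$, define the closed set
\[
F_a=\{(w,g)\in L\times G: u_e(w)\le\lambda_{e,a}(g)\text{ for every $e$ with an end at $a$}\}.
\]
By Lemma~\ref{lem:closed}, $\chi_a$ restricts to a closed embedding of $F_a$ in $P$.

The sets $\chi_a(F_a)$ cover $P$. Indeed, if $(w,g)\notin F_a$, then $u_e(w)>\lambda_{e,a}(g)>0$ for some $e$ with ends $a$ and $b$. So $\chi_a(w,g)=\chi_b(w',g')$ with $w'\in O_e$, and $u_e(w')<\lambda_{e,b}(g')$ by \eqref{eq:recip}. All the other functions $u_{e'}$ are nonpositive at $w'$, so $(w',g')\in F_b$.

This cover is locally finite. A point $\chi_a(w,g)$ with $w\ne0$ has a neighborhood that meets the image of at most one chart other than $\chi_a$. For a point $\chi_a(0,g_0)$, choose $j$ with $g_0\in\Int C_j$, and let $V=\{\|w\|<1/j\}\times\Int C_j$. Suppose that $(w,g)\in V$ and $\chi_a(w,g)\in\chi_b(F_b)$ for some $b\ne a$. Then $w\in O_e$ for some $e$ with ends $a$ and $b$, and $u_e(w)\ge\lambda_{e,a}(g)$ by \eqref{eq:recip}. But \eqref{eq:norm} gives $r_e<1/j$, so $k(e)\ge j$ and
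\[
\lambda_{e,a}(g)=1>\|w\|>u_e(w),
\]
a contradiction. So $\chi_a(V)$ meets only one member of the cover.

It follows that the natural map from the topological sum of the $F_a$ onto $P$ is closed. It is also continuous and at most two-to-one, and its domain is completely metrizable. The image of a completely metrizable space under a closed continuous map with compact fibers is completely metrizable (see \cite[\S\S3.9, 4.3, 4.4]{En}).
\end{proof}

The last ingredient is the only place where the uncountability of $A$ is essential.

\begin{lemma}\label{lem:pigeon}
Let $\{m_i\}$ be a countable family of functions $A\to\N$. Then all but countably many $a\in A$ have the following property: for every $i$, there are points $b\in A\setminus\{a\}$ arbitrarily close to $a$ with $m_i(b)=m_i(a)$.
\end{lemma}

\begin{proof}
An exceptional point is an isolated point of one of the countably many sets $m_i^{-1}(m)$, and a subset of $[0,1]$ has only countably many isolated points.
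\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
The space $P$ is completely metrizable by Lemma~\ref{lem:metrizable}. It has weight $\aleph_1$, since it is covered by $\aleph_1$ open sets of weight $\aleph_1$. By Lemma~\ref{lem:closed}, the invariant sets $\chi_a(\{\|w\|\le M\}\times G)$ are closed, so the action is free and proper by Example~\ref{ex:bundle}. If $G$ is a Lie group, then the maps in \eqref{eq:glue} are smooth, which gives the last statement.

Let $\Sigma=\{\cN_i\}$ be given; we may assume that it is symmetric and decreasing. Put $p_a=\chi_a(0,1)$. For each $i$ and $a$, choose $m_i(a)\in\N$ such that
\[
(p_a,\chi_a(w,1))\in\cN_i\qquad\text{whenever }\|w\|\le 1/m_i(a).
\]
Let $a$ have the property in Lemma~\ref{lem:pigeon}. We claim that $p_a\in\rec(\Sigma)$.

Fix $k$ and a compact set $C\subset G$, and let $i=k+4$. Choose $b\ne a$ with $m_i(b)=m_i(a)$, so close to $a$ that the pair $e=(a,b)$ satisfies $2r_e\le1/m_i(a)$ and $C\subset C_{k(e)}$. By \eqref{eq:glue},
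\[
t_e\chi_a(z_e,1)=\chi_b(z_e,1)\qquad\text{and}\qquad t_{\bar e}\chi_b(z_{\bar e},1)=\chi_a(z_{\bar e},1).
\]
Consider the points and group elements
\[
(x_0,\dots,x_4)=\bigl(p_a,\ \chi_a(z_e,1),\ p_b,\ \chi_b(z_{\bar e},1),\ p_a\bigr),\qquad
(g_1,\dots,g_4)=(1,t_e,1,t_{\bar e}).
\]
Since $\|z_e\|=\|z_{\bar e}\|=2r_e$, all four pairs $(g_jx_{j-1},x_j)$ lie in $\cN_i$, and so the $j$th lies in $\cN_{k+j}$. Thus we have a loop at $p_a$ beyond $k$. Its displacement $t_{\bar e}t_e$ is not in $C$, by \eqref{eq:times}.
\end{proof}

To replace $P$ by a Hilbert space, we use measurable functions, an idea that goes back to Hartman and Mycielski (\cite{HM}). For a complete metric space $(Z,\rho)$ with $\rho\le1$, let $M(Z)$ be the space of Lebesgue measurable maps $f:[0,1]\to Z$ with separable image, modulo equality almost everywhere. We give it the metric $\int_0^1\rho(f(s),f'(s))\,ds$, which induces convergence in measure. The following result is due to Bessaga and Pe\l czy\'nski (\cite{BP}) when $Z$ is separable.

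\begin{thm}[\cite{Ni}]\label{thm:niemiec}
If $Z$ has more than one point, then $M(Z)$ is homeomorphic to a Hilbert space.
\end{thm}

\begin{lemma}\label{lem:measurable}
If $G$ acts properly on $Z$, then $(gf)(s)=g(f(s))$ defines a continuous proper action on $M(Z)$. It is free if the action on $Z$ is free.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for Lebesgue measure. For every $f$ and $\ep>0$ there is a compact $K\subset Z$ with $|f^{-1}(K)|>1-\ep$, since the closure of the image of $f$ is complete and separable. Given also $g\in G$, compactness gives a neighborhood $N$ of $g$ and a $\delta>0$ such that $\rho(g'z',gz)<\ep$ whenever $g'\in N$, $z\in K$, and $\rho(z,z')<\delta$. If $g'\in N$ and $f'$ is within $\ep\delta$ of $f$, then $g'f'$ is within $3\ep$ of $gf$. So the action is continuous.

For $U\subset Z$ open, the set $U^*=\{f:|f^{-1}(U)|>1/2\}$ is open in $M(Z)$. Any two subsets of $[0,1]$ of measure greater than $1/2$ intersect, so $\langle U^*,V^*\rangle\subset\langle U,V\rangle$. Given $f$, choose a compact $K$ with $|f^{-1}(K)|>1/2$ and a small open set $U\supset K$. Given any $f'$, choose $K'$ in the same way. By compactness there is an open $V\supset K'$ with $\langle U,V\rangle$ bounded. Thus $U^*$ is a small neighborhood of $f$. The statement about freeness is immediate.
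\end{proof}

\begin{thm}\label{thm:main}
Every noncompact locally compact group $G$ acts properly on a Hilbert space $X$ in such a way that $X$ has no invariant metric and $X/G$ is not paracompact. If $G$ is $\sigma$-compact, we may take $X=\ell^2(\aleph_1)$. If $G$ is metrizable, we may take the action to be free.
\end{thm}

\begin{proof}
Choose a noncompact, $\sigma$-compact open subgroup $H$, with $H=G$ if $G$ is $\sigma$-compact. (A compact neighborhood of $1$ generates an open subgroup. If that subgroup is compact, adjoin elements from a countably infinite set of its cosets.) By the Kakutani--Kodaira theorem (see \cite[\S2.B]{CH}), $H$ has a compact normal subgroup $K$ with $H/K$ second countable. If $G$ is metrizable, take $K$ trivial.

Let $P$ be the space given by Theorem~\ref{thm:manifold} for $H/K$. A subset of $H$ is bounded if and only if its image in $H/K$ is. So $P$ is a proper $H$-space, with recurrent points for every sequence.

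The induced $G$-space $Z=G\times_HP$ is the topological sum of the translates $gP$, $gH\in G/H$, so it is completely metrizable. If $U\subset P$ and $V\subset gP$, then $\langle U,V\rangle=g\langle U,g^{-1}V\rangle$ and $\langle U,g^{-1}V\rangle\subset H$. So $G$ acts properly on $Z$, and freely if $K$ is trivial.

Let $X=M(Z)$. By Theorem~\ref{thm:niemiec} and Lemma~\ref{lem:measurable}, this is a Hilbert space with a proper action. The constant functions give an $H$-equivariant embedding $P\to X$. By Remark~\ref{rem:push}, $\rec(\Sigma)\ne\emptyset$ for every sequence $\Sigma$ on $X$. Theorem~\ref{thm:criterion} now shows that $X$ has no invariant metric and that $X/G$ is not paracompact.

If $H=G$, then $Z=P$. The step functions with rational break points and values in a dense subset of $P$ are dense in $X$, so $X$ has weight $\aleph_1$.
\end{proof}

The weight cannot be lowered, by Proposition~\ref{prop:positive}. For a compact group, condition (2) of Theorem~\ref{thm:criterion} holds with $\phi\equiv1$, so we have a complete answer to both problems.

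\begin{cor}
The following are equivalent for a locally compact group $G$.
\begin{enumerate}
\item Every metrizable proper $G$-space has an invariant metric.
\item Every paracompact proper $G$-space has a paracompact orbit space.
\item $G$ is compact.
\end{enumerate}
\end{cor}

\section{Actions on locally compact spaces}\label{sect:lc}

A paracompact locally compact space is a topological sum of $\sigma$-compact spaces, and a locally separable metrizable space is a sum of separable ones (see \cite{En}). So Proposition~\ref{prop:positive} settles both cases when $G$ is $\sigma$-compact. We now show that this hypothesis on $G$ is necessary.

\begin{thm}\label{thm:lc}
If $G$ is not $\sigma$-compact, then it acts freely and properly on a paracompact locally compact space $Q$ such that $Q/G$ is not paracompact. If $G$ is metrizable, then so is $Q$.
\end{thm}

\begin{proof}
The orbit space will be a space of Mr\'owka's (\cite{Mr}). Let $\{S_\alpha\}_{\alpha<\omega_1}$ be infinite subsets of $\N$ with pairwise finite intersections. Let $Y$ consist of $\N$ together with new points $y_\alpha$, $\alpha<\omega_1$. The points of $\N$ are isolated, and each $W_\alpha=S_\alpha\cup\{y_\alpha\}$ is an open set carrying the topology of the one-point compactification of $S_\alpha$. Then $Y$ is locally compact, Hausdorff, and separable. It has an uncountable closed discrete subset, so it is not Lindel\"of. Since separable paracompact spaces are Lindel\"of, $Y$ is not paracompact.

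Every $\sigma$-compact open subgroup of $G$ has uncountable index. So we can choose an increasing family $\{H_\xi\}_{\xi<\omega_1}$ of such subgroups, taking unions at limit ordinals, with each $H_\xi$ of infinite index in $H_{\xi+1}$. Let $H$ be their union. For each $\alpha$, choose elements $t_{\alpha,n}\in H_{\alpha+1}$, $n\in S_\alpha$, with
\begin{equation}\label{eq:cosets}
t_{\alpha,n}^{-1}t_{\alpha,m}\notin H_\alpha\qquad\text{for }n\ne m.
\end{equation}

Let $Q$ be the set $Y\times G$, with $G$ acting by left translation. We topologize it by declaring each $\{n\}\times G$ to be an open copy of $G$, and each map
\[
\chi_\alpha:W_\alpha\times G\to Q,\qquad \chi_\alpha(y_\alpha,g)=(y_\alpha,g),\quad\chi_\alpha(n,g)=(n,gt_{\alpha,n}),
\]
to be an open embedding. These charts overlap only over isolated points of $Y$, where they differ by right translations. So $Q$ is a locally trivial principal bundle over $Y$. In particular, it is locally compact and Hausdorff, and $Q/G=Y$. The sets $W_\alpha$ and $\{n\}$ are closed in $Y$, so the action is free and proper by Example~\ref{ex:bundle}.

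The sets $Y\times gH$ form an open partition of $Q$ into homeomorphic pieces, so it remains to show that $Y\times H$ is paracompact. For $\xi<\omega_1$, let
\[
Q_\xi=\bigl(\N\cup\{y_\alpha:\alpha<\xi\}\bigr)\times H_\xi .
\]
This is the union of the sets $\{n\}\times H_\xi$, $n\in\N$, and $\chi_\alpha(W_\alpha\times H_\xi)$, $\alpha<\xi$. So it is open and $\sigma$-compact.

It is also closed. A point $(n,g)\notin Q_\xi$ has the neighborhood $\{n\}\times H_\xi g$, which misses $Q_\xi$. For a point $(y_\alpha,g)\notin Q_\xi$, consider the neighborhood $V=\chi_\alpha(W_\alpha\times H_\xi g)$. It meets $Q_\xi$ only over those $n\in S_\alpha$ for which $gt_{\alpha,n}\in H_\xi$. If $\alpha<\xi$, then $g\notin H_\xi$ and $t_{\alpha,n}\in H_\xi$, so there are no such $n$. If $\alpha\ge\xi$, then there is at most one, by \eqref{eq:cosets}, and we delete the fiber over it from $V$. In either case we obtain a neighborhood that misses $Q_\xi$.

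The sets $Q_\xi$ increase to $Y\times H$, and $Q_\delta=\bigcup_{\xi<\delta}Q_\xi$ for limit ordinals $\delta$. Hence $Y\times H$ is the topological sum of $Q_0$ and the sets $Q_{\xi+1}\setminus Q_\xi$. These are $\sigma$-compact, so $Q$ is paracompact. If $G$ is metrizable, they are second countable, so $Q$ is metrizable.
\end{proof}

Combining this with Proposition~\ref{prop:positive} and Theorem~\ref{thm:criterion} gives the following.

\begin{cor}\label{cor:lc}
A locally compact group $G$ is $\sigma$-compact if and only if every paracompact, locally compact proper $G$-space has a paracompact orbit space. If $G$ is metrizable, this holds if and only if every locally compact (equivalently, every locally separable) metrizable proper $G$-space has an invariant metric.
\end{cor}

\section{Relation to parallelizability and Lyapunov functions}\label{sect:flows}

A flow is \emph{dispersive} if any two points have neighborhoods $U$ and $V$ with $\langle U,V\rangle\subset\R$ bounded; thus proper flows are dispersive. It is \emph{parallelizable} if it is conjugate to the translation flow on some product $S\times\R$. Antosiewicz and Dugundji (\cite{AD}) showed that the two notions agree on locally compact separable metric spaces, and H\'ajek (\cite{Ha}) removed the separability.

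A \emph{Lyapunov function} is a continuous real function that is nonincreasing along orbits. A parallelizable flow has one that is strictly decreasing along every orbit, namely $(s,t)\mapsto-t$. The next result shows that even this can fail for a proper flow.

\begin{thm}\label{thm:flow}
There is a smooth proper flow on a connected metrizable Hilbert manifold such that every Lyapunov function is constant on uncountably many orbits. There is a continuous proper flow on $\ell^2(\aleph_1)$ with the same property. In particular, these flows are dispersive but not parallelizable.
\end{thm}

\begin{proof}
Construct $P$ for $G=\R$, with $C_k=[-k,k]$ and $t_e=3k(e)$; these satisfy \eqref{eq:times}. It is connected, since its charts are connected and any two overlap. Let $\theta$ be a Lyapunov function, and write $\theta_a=\theta\circ\chi_a$. For $n,j\in\N$ and $a\in A$, choose $m_{n,j}(a)\in\N$ such that
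\[
|\theta_a(w,\pm n)-\theta_a(0,\pm n)|<1/j\qquad\text{whenever }\|w\|\le1/m_{n,j}(a).
\]
Let $a$ have the property in Lemma~\ref{lem:pigeon}, and fix $n$ and $j$. Choose $b\ne a$ with $m_{n,j}(b)=m_{n,j}(a)$, so close to $a$ that $e=(a,b)$ satisfies $2r_e\le1/m_{n,j}(a)$ and $t_e\ge2n$. Then
\[
\theta_a(z_e,n)\ge\theta_a(z_e,t_e-n)=\theta_b(z_e,-n),
\]
so $\theta_a(0,n)\ge\theta_b(0,-n)-2/j$. Using $\bar e$ instead gives $\theta_b(0,n)\ge\theta_a(0,-n)-2/j$. Adding, we get
\[
\bigl(\theta_a(0,-n)-\theta_a(0,n)\bigr)+\bigl(\theta_b(0,-n)-\theta_b(0,n)\bigr)\le4/j.
\]
Both terms on the left are nonnegative, and $j$ and $n$ are arbitrary. So $\theta$ is constant on the orbit $\chi_a(\{0\}\times\R)$, for all but countably many $a$.

For the second flow, take $M(P)$ and restrict Lyapunov functions to the constants.
\end{proof}

\begin{remark}
No individual orbit is to blame. If $\beta:L\to[0,1]$ is continuous with bounded support, then $\chi_a(w,t)\mapsto-\beta(w)\arctan t$ extends by zero to a Lyapunov function on $P$, by Lemma~\ref{lem:closed}. So every orbit in $P$ has a Lyapunov function that strictly decreases along it. For homeomorphisms of compact metric spaces, such functions can always be combined into one (\cite[Theorem~3.1]{FP}).
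\end{remark}

Abels (\cite{Ab}) extended parallelizability to almost connected groups: if the action is proper and $X/G$ is paracompact, then there is an equivariant map $X\to G/K$ for a maximal compact subgroup $K$, and hence a global $K$-slice. The paracompactness of $X$ is not a substitute for that of $X/G$.

\begin{cor}
The $G$-spaces constructed in Theorems~\ref{thm:manifold} and~\ref{thm:main} admit no continuous equivariant map to any proper $G$-space with paracompact orbit space. In particular, they admit none to $G/K$ for any compact subgroup $K$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:criterion}, the target would carry a sequence $\Sigma$ with $\rec(\Sigma)=\emptyset$. By Remark~\ref{rem:push}, its pullback would have no recurrent points either. But on these spaces every sequence has a recurrent point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. \textbf{212} (1974).

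\bibitem{AMN} H. Abels, A. Manoussos, and G. Noskov, \emph{Proper actions and proper invariant metrics}, J. London Math. Soc. (2) \textbf{83} (2011).

\bibitem{AW} E. Akin and J. Wiseman, \emph{Chain recurrence and strong chain recurrence on uniform spaces}, Contemp. Math. \textbf{736} (2019).

\bibitem{An} S. A. Antonyan, \emph{Proper actions on topological groups: applications to quotient spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{AN} S. Antonyan and S. de Neymet, \emph{Invariant pseudometrics on Palais proper $G$-spaces}, Acta Math. Hungar. \textbf{98} (2003).

\bibitem{AD} H. A. Antosiewicz and J. Dugundji, \emph{Parallelizable flows and Lyapunov's second method}, Ann. of Math. (2) \textbf{73} (1961).

\bibitem{Au} J. Auslander, \emph{Generalized recurrence in dynamical systems}, Contributions to Differential Equations \textbf{3} (1964).

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On spaces of measurable functions}, Studia Math. \textbf{44} (1972).

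\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, European Mathematical Society, 2016.

\bibitem{En} R. Engelking, \emph{General topology}, 2nd ed., Heldermann, 1989.

\bibitem{FP} A. Fathi and P. Pageault, \emph{Aubry--Mather theory for homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{35} (2015).

\bibitem{Ha} O. H\'ajek, \emph{Parallelizability revisited}, Proc. Amer. Math. Soc. \textbf{27} (1971).

\bibitem{HM} S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. \textbf{5} (1958).

\bibitem{He} R. W. Heath, \emph{Screenability, pointwise paracompactness, and metrization of Moore spaces}, Canad. J. Math. \textbf{16} (1964).

\bibitem{Ke} J. L. Kelley, \emph{General topology}, Van Nostrand, 1955.

\bibitem{Ko} J.-L. Koszul, \emph{Lectures on groups of transformations}, Tata Institute of Fundamental Research, 1965.

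\bibitem{Mr} S. Mr\'owka, \emph{On completely regular spaces}, Fund. Math. \textbf{41} (1954).

\bibitem{Ni} P. Niemiec, \emph{Spaces of measurable functions}, Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem{P} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. (2) \textbf{73} (1961).

\bibitem{W} J. Wiseman, \emph{The generalized recurrent set and strong chain recurrence}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\end{thebibliography}

\end{document}
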